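\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}

\title{A Short Proof that Simultaneous Planarity can be Tested\\ in Linear Time when the Common Graph is 2-Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs $G_1,\dots,G_k$, any two of which intersect in the same graph $G$, are \emph{simultaneously planar} if they have planar drawings that coincide on $G$. Haeupler, Jampani and Lubiw proved that this can be decided in linear time when $G$ is 2-connected. We give a short proof of their theorem. We record an embedding of $G$ by circular orders on certain sets of edges, and show that each $G_i$ constrains these orders in only one way: it requires certain pairs of edges to be neighbours, in a direction given by a sign. It then suffices to check that the pairs form paths or cycles, and to solve equations of the form $x=\pm y$.
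\end{abstract}

\section{Introduction}

Let $G_1=(V_1,E_1),\dots,G_k=(V_k,E_k)$ be graphs, $k\ge2$, such that $G_i\cap G_j$ is the same graph $G$ for all $i\ne j$. We call $G$ the \emph{common graph}, and the vertices and edges outside it \emph{private}. The simultaneous planarity problem is to decide whether the $G_i$ have planar drawings that all use the same point for each common vertex and the same curve for each common edge. Haeupler, Jampani and Lubiw~\cite{HJL} solved this problem in linear time for 2-connected $G$. We reprove their result in full: $k$ is arbitrary, the graphs may have private vertices, and suitable embeddings are constructed when they exist.

Two direct proofs of a linear bound are known. The one in~\cite{HJL} runs a vertex-addition planarity test on all the graphs at once, with one phase for private vertices and one for common vertices. At each common vertex it projects and intersects PQ-trees, and it augments the PQ-tree data structure to follow orientations through these operations. Angelini et al.~\cite{ADFPR} independently treated two graphs with the same vertex set. They work through the SPQR-tree of $G$ and analyse, for each type of node, how the private edges can pass through its skeleton.

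Our proof neither simulates a planarity test nor routes private edges. We choose a set of edges, called a \emph{bundle}, for each independent choice in embedding $G$. A disjoint-paths argument shows that the SPQR-tree of $G_i$ can separate a bundle only in a very restricted way (Lemma~\ref{lem:shape}). As a result, all the constraints imposed by $G_i$ are found by one rule, which looks at three consecutive edges of a bundle at a time. Private vertices and $k>2$ need no extra argument. The algorithms we cite are those for planar embedding, SPQR-trees and lowest common ancestors. Each is applied, unmodified, to one graph or tree at a time.

Section~\ref{sec:background} discusses earlier work and the ideas we take from it. Section~\ref{sec:spqr} recalls SPQR-trees and introduces bundles. Section~\ref{sec:one} determines which embeddings of $G$ extend to a single larger graph. The algorithm and its running time are in Section~\ref{sec:main}.

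\subsection{Background}\label{sec:background}

The problem is also known as \emph{simultaneous embedding with fixed edges}, and our intersection pattern as the \emph{sunflower case}; see the survey~\cite{BKoR}. J\"unger and Schulz~\cite{JS} showed that it amounts to finding embeddings of the $G_i$ that agree on $G$. It is NP-complete for three graphs~\cite{GJPSS}, even in the sunflower case~\cite{S} and even if $G$ is a tree~\cite{ADN}. For two graphs its complexity remains open~\cite{DFFGPR}.

Several later results contain the case of a 2-connected common graph. Bl\"asius and Rutter~\cite{BR} gave a quadratic algorithm for two 2-connected graphs with connected intersection. Two arbitrary graphs with connected intersection can be handled in polynomial time~\cite{FT}, and indeed in quadratic time~\cite{BFR}. Schaefer~\cite{S} used a Hanani--Tutte theorem to obtain a polynomial algorithm when each component of $G$ is 2-connected. Bl\"asius, Karrer and Rutter~\cite{BKR} improved this to linear time by a sequence of reductions to the case of disjoint cycles. These results have longer proofs or weaker time bounds, and we use none of them.

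Some of our ingredients do come from this literature. Two-valued orientation variables tied by equations are used in~\cite{HJL}, and for the R-nodes of the input graphs in~\cite{BR,BKR}. Bl\"asius and Rutter~\cite{BR} read the possible orders at a vertex from the SPQR-tree, record the flip of an R-node by three edges, and observe that only the block containing $G$ matters. The graph of forced adjacencies at a P-node of $G$, which must be a cycle or a union of paths, appears in~\cite{ADFPR} and, as the \emph{link graph}, in~\cite{BKR}. Our contribution is Lemma~\ref{lem:shape} and the resulting description of all constraints in Section~\ref{sec:one}, which take the place of the PQ-tree intersections and the case analysis.

\section{SPQR-trees}\label{sec:spqr}

Graphs are simple, except for the skeletons below, and a 2-connected graph has at least three vertices. An \emph{embedding} specifies the clockwise order of the edges around each vertex in some planar drawing. If $X$ is a set of at least three edges at one vertex, then $\E|X$ denotes the circular order that the embedding $\E$ induces on $X$.

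Let $H$ be a 2-connected planar graph. For distinct vertices $u$ and $v$, the edges of $H$ are partitioned into \emph{$uv$-classes}: each component of $H-\{u,v\}$ gives the class of all edges with an end in it, and the edge $uv$, if present, is a class by itself.

The \emph{SPQR-tree} $T(H)$ is an unrooted tree whose leaves are the edges of $H$. We reserve the word \emph{node} for its inner vertices. The \emph{branches} of a node $\nu$ are the leaf sets of the components of $T(H)-\nu$, so they partition the edges of $H$. We use the following standard facts~\cite{HT,DT,GM}.

\begin{description}
\item[(F1)] Each branch $B$ has exactly two \emph{poles}, that is, vertices incident both to an edge in $B$ and to an edge outside $B$. The \emph{skeleton} of $\nu$ has one edge for each branch, joining its poles. It is a cycle (an \emph{S-node}), three or more parallel edges (a \emph{P-node}), or a simple 3-connected planar graph (an \emph{R-node}).

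\item[(F2)] There is a P-node with poles $u,v$ if and only if there are at least three $uv$-classes. This node is then unique, and its branches are the $uv$-classes.

\item[(F3)] The embeddings of $H$ correspond bijectively to the ways of choosing an embedding of each skeleton. Around a vertex $v$ of a skeleton, the edges of $H$ in each branch are consecutive, and the branches occur in the order given by the embedded skeleton. An S-skeleton has one embedding. An R-skeleton has two, which are mirror images. A P-skeleton has one for each circular order of its edges at a given pole.

\item[(F4)] The tree and its skeletons have linear total size and can be computed in linear time. An embedding of $H$ can be assembled from embeddings of the skeletons in linear time.
\end{description}

Let $X$ be a set of at least three edges at a vertex $v$. A node $\nu$ \emph{splits} $X$ if $X$ meets at least three of its branches. The nonempty intersections of $X$ with the branches are then the \emph{parts} of $X$ at $\nu$. In this case $v$ has degree at least three in the skeleton, so $\nu$ is a P-node or an R-node. As in any tree, three distinct leaves are split by exactly one node, their \emph{median}.

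Suppose that $\nu$ splits $X$ and that its skeleton has been embedded. A circular order of $X$ \emph{agrees with} $\nu$ if the parts are intervals of it, and follow one another as their branches do around $v$ in the skeleton.

\begin{lemma}\label{lem:agree}
Let $\F$ be an embedding of $H$, with the skeletons embedded accordingly. Then $\F|X$ is the unique circular order of $X$ that agrees with every node splitting $X$.
\end{lemma}

\begin{proof}
The order $\F|X$ agrees with these nodes by (F3). The median of any three edges of $X$ splits $X$ and puts them in different parts, so agreement determines the circular order of every triple.
\end{proof}

\subsection{Bundles}

Let $G$ be 2-connected and planar. For each P-node or R-node $\mu$ of $T(G)$, choose a vertex $v$ of its skeleton. If $\mu$ is a P-node, take all its branches. If $\mu$ is an R-node, take three branches that have $v$ as a pole. From each branch taken, pick one edge of $G$ incident to $v$. These edges form the \emph{bundle} $X_\mu$. Any three edges of $X_\mu$ have median $\mu$ in $T(G)$. Different bundles may share edges.

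\begin{lemma}\label{lem:coordinates}
For every choice of one circular order on each bundle, exactly one embedding of $G$ induces all the chosen orders.
\end{lemma}

\begin{proof}
By (F3), the order on $X_\mu$ depends only on the embedding of the skeleton of $\mu$, and each circular order of $X_\mu$ arises from exactly one such embedding. The S-skeletons offer no choice.
\end{proof}

Now let $H$ be a 2-connected planar graph containing $G$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:shape}
\textup{(a)} Each P-node of $T(H)$ splits at most one bundle, and each bundle is split by at most one P-node of $T(H)$.

\textup{(b)} If an R-node of $T(H)$ splits a bundle, then at most one of the parts has more than one edge.
\end{lemma}

\begin{proof}
Let $X=X_\mu$ be a bundle at the vertex $v$.

(a) Suppose that a P-node $\nu$ of $T(H)$ splits $X$. Its poles are $v$ and some vertex $w$. Three edges of $X$ lie in different $vw$-classes of $H$. Since $G-v$ is connected, $w$ must belong to $G$, and since $G\subseteq H$, the three edges lie in different $vw$-classes of $G$. By (F2), their median in $T(G)$ is a P-node with poles $v,w$. But their median is $\mu$. Thus $\mu$ and $\nu$ are P-nodes with the same poles, and by (F2) each determines the other.

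(b) This is trivial if $|X|=3$, so assume that $\mu$ is a P-node, with poles $v$ and $u$. The edges of $X$ lie in different $uv$-classes of $G$. Since $G-v$ is connected, each of them starts a path from $v$ to $u$ within its class. These paths are internally disjoint.

Let $B$ be a branch of the R-node that contains at least two edges of $X$. There are at least three parts, so at least two edges of $X$ lie outside $B$. The poles of $B$ are $v$ and some vertex $w$. Suppose that $w\ne u$. Then the edges of $H$ at $u$ all lie on one side, in $B$ or outside $B$. Two of our paths start on the other side. Each of them must change sides at an interior vertex, which is a pole of $B$ and hence is $w$. This contradicts their disjointness. So $B$ has poles $u,v$, and because an R-skeleton is simple, there is at most one such branch.
\end{proof}

\section{Extending an embedding to one graph}\label{sec:one}

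We keep $G\subseteq H$ as above, and all nodes in this section belong to $T(H)$. Fix an embedding of each skeleton, and let $\R$ be the resulting \emph{reference embedding} of $H$. In any embedding of $H$, give an R-node $\rho$ the \emph{sign} $x_\rho=+1$ if its skeleton is embedded as in $\R$, and $x_\rho=-1$ if it is mirrored.

Let $X$ be a bundle. For $e\in X$, let $e^-$ and $e^+$ be the predecessor and successor of $e$ in $\R|X$, and let $m(e)$ be the median of $e^-,e,e^+$ in $T(H)$. The rule that produces the constraints is as follows.
\begin{quote}
If $m(e)$ and $m(e^+)$ are the same R-node $\rho$, then $(e,e^+,\rho)$ is a \emph{link} on $X$.
\end{quote}
Given signs, a circular order of $X$ \emph{obeys} the link $(e,f,\rho)$ if either $x_\rho=+1$ and $f$ comes immediately after $e$, or $x_\rho=-1$ and $f$ comes immediately before $e$.

To see what the rule finds, note that for every node $\nu$,
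\begin{equation}\label{eq:median}
\nu=m(e)\quad\Longleftrightarrow\quad \nu\text{ splits }X\text{ and }\{e\}\text{ is a part at }\nu.
\end{equation}
Indeed, the parts at a node that splits $X$ are three or more intervals of $\R|X$. If $\{e\}$ is one of them, then $e^-$ and $e^+$ lie in two different other parts, so $\nu=m(e)$. Conversely, $m(e)$ splits $X$, and the part containing $e$ is an interval that contains neither neighbour of $e$.

\begin{lemma}\label{lem:extend}
Fix a sign for each R-node of $T(H)$. An embedding $\E$ of $G$ extends to an embedding of $H$ with these signs if and only if, for every bundle $X$, the order $\E|X$ obeys all links on $X$.
\end{lemma}

\begin{proof}
Embed the R-skeletons according to their signs. Let $\rho$ be an R-node that splits a bundle $X$. We first show that a circular order of $X$ agrees with $\rho$ if and only if it obeys the links on $X$ that involve $\rho$.

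Let $Y_1,\dots,Y_r$ be the parts at $\rho$, in the circular order of $\R|X$. By~\eqref{eq:median}, the links involving $\rho$ correspond to the pairs of consecutive parts that are both singletons. So an order that agrees with $\rho$ obeys them. For the converse, Lemma~\ref{lem:shape}(b) lets us assume that $Y_1,\dots,Y_{r-1}$ are singletons. An order that obeys the links places these $r-1\ge2$ edges consecutively, in the direction given by $x_\rho$, and $Y_r$ fills the remaining interval. It therefore agrees with $\rho$.

The ``only if'' direction now follows from Lemma~\ref{lem:agree}. For the other direction, suppose that all links are obeyed, so that each $\E|X$ agrees with every R-node splitting $X$. It remains to embed the P-skeletons.

Let $\nu$ be a P-node that splits a bundle $X$. We claim that each part $Y$ at $\nu$ is an interval of $\E|X$. Assume $|Y|\ge2$, root the tree at $\nu$, and let $\rho\neq\nu$ be the lowest common ancestor of the leaves in $Y$. At least two branches below $\rho$ meet $Y$, and the branch above $\rho$ meets $X$ in exactly $X\setminus Y$. So $\rho$ splits $X$, with $X\setminus Y$ as a part. By Lemma~\ref{lem:shape}(a), $\rho$ is not a P-node, so it is an R-node. Hence $X\setminus Y$ is an interval of $\E|X$, and so is its complement $Y$.

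By the claim, we can order the skeleton edges of $\nu$ so that $\E|X$ agrees with $\nu$. By Lemma~\ref{lem:shape}(a), no other bundle makes a demand on $\nu$. Embed all remaining skeletons arbitrarily, and let $\F$ be the resulting embedding of $H$. Lemma~\ref{lem:agree} gives $\F|X=\E|X$ for every bundle $X$. By Lemma~\ref{lem:coordinates}, the restriction of $\F$ to $G$ is $\E$.
\end{proof}

\section{Simultaneous planarity with a 2-connected common graph}\label{sec:main}

We can now prove the main result of~\cite{HJL}. As there, the input size is $N=\sum_i(|V_i|+|E_i|)$.

\begin{theorem}\label{thm:main}
Let $G_1,\dots,G_k$ be graphs, any two of which intersect in the same 2-connected graph $G$. In time $O(N)$ one can decide whether they are simultaneously planar and, if they are, find embeddings of $G_1,\dots,G_k$ that induce the same embedding of $G$.
\end{theorem}

We begin with two standard reductions. First, the graphs are simultaneously planar if and only if some embedding of $G$ extends to every $G_i$~\cite{JS}. Necessity is clear. For sufficiency, draw each $G_i$ on its own sphere. The drawings of $G$ have the same facial cycles, and their faces are discs, so homeomorphisms of the spheres carry them all to one drawing of $G$. Apply these homeomorphisms to the drawings of the $G_i$, and remove from the sphere a point that none of the drawings uses.

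Second, if $G_i$ is planar, then every embedding of the block of $G_i$ containing $G$ extends to $G_i$: embed the other blocks arbitrarily, and at each cut vertex concatenate the edge orders of its blocks. So we may replace $G_i$ by that block.

The algorithm has four steps.

\begin{enumerate}
\item Reject if some $G_i$ is not planar. Otherwise replace each $G_i$ by its block containing $G$. Compute $T(G)$ and the bundles.

\item For each $i$, compute $T(G_i)$, a reference embedding of $G_i$, and the links that $G_i$ defines on each bundle.

\item For each bundle $X$, form the simple graph $L_X$ with vertex set $X$ in which $e$ and $f$ are adjacent if some $G_i$ has a link on $X$ between them. Reject unless each $L_X$ is a disjoint union of paths (possibly single vertices) or a cycle through all of $X$.

\item Direct each component $K$ of each $L_X$ as a directed path or cycle, and give it a variable $y_K\in\{+1,-1\}$. For each link $(e,f,\rho)$ in $K$, write the equation $x_\rho=y_K$ if $K$ is directed from $e$ to $f$, and $x_\rho=-y_K$ otherwise. Accept if and only if these equations have a solution.
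\end{enumerate}

For example, let $G=K_{2,4}$, with vertices $u,v$ on one side and $a,b,c,d$ on the other. The only bundle is $\{va,vb,vc,vd\}$. The graph $G+ab$ has one R-node, with parts $\{va\}$, $\{vb\}$ and $\{vc,vd\}$, so it links $va$ to $vb$. Similarly $G+bc$ links $vb$ to $vc$. The two links form a path, and Step~4 ties together the flips of the two R-nodes. A third graph $G+ca$ would close a triangle, and Step~3 would reject.

\begin{lemma}\label{lem:correct}
The algorithm accepts if and only if $G_1,\dots,G_k$ are simultaneously planar.
\end{lemma}

\begin{proof}
We may assume that Step~1 does not reject. By the two reductions and Lemmas~\ref{lem:coordinates} and~\ref{lem:extend}, the graphs are simultaneously planar if and only if we can choose a sign for each R-node of each $T(G_i)$, and a circular order on each bundle, so that all links are obeyed.

Given such a choice, adjacent vertices of $L_X$ are neighbours in the order on $X$. So $L_X$ is a subgraph of a cycle through all of $X$, and Step~3 does not reject. The order runs through each component $K$ either forwards or backwards. Set $y_K=+1$ or $y_K=-1$ accordingly, taking either value if $K$ is a single vertex. The equation of a link now says exactly that the link is obeyed.

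Conversely, given a solution, list each component $K$ of $L_X$ forwards if $y_K=+1$ and backwards if $y_K=-1$. Concatenating these lists gives a circular order of $X$ that obeys every link on $X$.
\end{proof}

\subsection{Running time}

Planarity testing, embedding~\cite{BM} and finding blocks take linear time. Together with (F4), this gives all the trees and reference embeddings in time $O(N)$. The total size of the bundles is at most that of the skeletons of $T(G)$, so it is linear in the size of $G$.

To choose the bundles at a vertex $v$, consider the subtree of $T(G)$ spanned by the edges at $v$. Its nodes are those whose skeletons contain $v$, and its edges at such a node correspond to the skeleton edges at $v$. These subtrees can therefore be read off the skeletons in linear total time. Root the subtree at a leaf, and pass one descendant leaf up to each node. At each node this provides an edge at $v$ in every lower branch with pole $v$, and the root serves for the upper branch.

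For Step~2, store with each end of each common edge the list of bundles at that end which contain the edge. One scan of the reference embedding of $G_i$ then yields its order on every bundle. Root $T(G_i)$ anywhere. The median of three leaves is the deepest of their three pairwise lowest common ancestors, and a lowest common ancestor can be found in constant time after linear preprocessing~\cite{HaT}. We need one median, and obtain at most one link, per element of each bundle. So Step~2 takes time linear in the size of $G_i$ for each $i$, and produces $O(N)$ links in all.

In Step~3 we store at most two neighbours for each vertex of $L_X$, reject if a third appears, and traverse the components. Each equation in Step~4 has the form $x=\pm y$. We solve the system by graph search, fixing one variable in each connected component and propagating its value. Both steps take time $O(N)$, which proves the decision part of Theorem~\ref{thm:main}.

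\subsection{Constructing the embeddings}

A solution of the equations gives the order on each bundle, as in Lemma~\ref{lem:correct}, and the embedding of each R-skeleton of $T(G_i)$. To follow the proof of Lemma~\ref{lem:extend}, we must also order the P-skeletons.

By the proof of Lemma~\ref{lem:shape}(a), a P-node $\nu$ of $T(G_i)$ can split only the bundle $X$ of the P-node of $T(G)$ with the same poles. We find these pairs by bucket sorting the pairs of poles. Next we number the leaves of $T(G_i)$ in depth-first order, so that each branch is a circular interval of numbers, and sort all bundles by these numbers in one scan as above. Merging the sorted bundle $X$ with the intervals of $\nu$ identifies the branch of each edge of $X$, in time $O(|X|+\deg\nu)$. At the vertex of $X$, we list the branches as they first occur in the order chosen on $X$, followed by the branches that miss $X$.

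Each node and each bundle takes part in at most one merge, so the time is linear in the size of $G_i$. Finally we assemble the embedding by (F4) and put back the other blocks. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

When the common graph is 2-connected, its embeddings are described by independent circular orders on bundles, and each input graph only prescribes signed adjacencies in these orders. This gives the linear-time test of~\cite{HJL} directly for any number of graphs. We have not revisited the separate result of~\cite{HJL} on drawings with few bends, which starts from embeddings such as those of Theorem~\ref{thm:main}.

The assumption on $G$ supplies both the bundles and the disjoint paths in Lemma~\ref{lem:shape}. Unless $\mathrm{P}=\mathrm{NP}$, it cannot be weakened to connectivity for three or more graphs~\cite{ADN}. Our time bound, like that of~\cite{HJL}, counts the common graph $k$ times. It would be interesting to know whether the links can be found in time linear in the size of $G_1\cup\dots\cup G_k$.

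\end{document}
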